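\documentclass[12pt]{amsart}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\d{{\rm d}}
\def\e{{\rm e}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\bR{\mathbb{R}}
\def\bO{\overline{\mathcal{O}}}
\def\dn{\partial_{\mathbf{n}}}
\def\Dom{\operatorname{Dom}}

\numberwithin{equation}{section}

\begin{document}

\title[Dirichlet boundary noise without kernel estimates]{PDEs with Dirichlet White Noise Boundary Conditions: a Proof without Kernel Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brze\'zniak, Goldys, Peszat and Russo showed that the Poisson and heat equations with random, distribution-valued Dirichlet data have unique weak solutions, which inside the domain are smooth functions given by Green kernel formulae. We give a short proof of this result, for bounded and unbounded domains and for arbitrary c\`adl\`ag noise. No estimates of the Green kernels are used. Instead, one integration by parts shows that each kernel differs from a cut-off fundamental solution by a smooth family of test functions.
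\end{abstract}
\maketitle

{\bf MSC Classification 2020:} 60H15; 35J25; 35K20; 35K08; 60G20.

\section{Introduction}
The purpose of this note is to give an elementary proof of the existence, uniqueness and interior smoothness of solutions to elliptic and parabolic equations driven by noise in the Dirichlet boundary condition.

Consider, in a domain $\cO\subset\bR^d$ with smooth boundary, the problems
\begin{equation}\label{1E1}
\Delta u=\lambda u\ \text{ in }\cO,\qquad u=\gamma\ \text{ on }\partial\cO,
\end{equation}
and
\begin{equation}\label{1E2}
\frac{\partial u}{\partial t}=\Delta u\ \text{ in }(0,\infty)\times\cO,\qquad
u=\frac{\d\xi}{\d t}\ \text{ on }(0,\infty)\times\partial\cO,\qquad u(0)=u_0.
\end{equation}
We fix $\lambda>0$, and also allow $\lambda=0$ when $\cO$ is bounded. The datum $\gamma$ is a random tempered distribution on $\partial\cO$, and $\xi$ is a c\`adl\`ag process of such distributions. This covers space-time white noise as well as fractional, spatially homogeneous and L\'evy noises.

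Deterministic problems with rough boundary data are classically solved by transposition, see Lions and Magenes \cite{LM}. Da Prato and Zabczyk \cite{DZ} introduced the mild formulation of \eqref{1E2} with white noise and found that its solution is not $L^2$-valued. Al\`os and Bonaccorsi \cite{AB} recovered function-valued solutions on the half-line by means of weights. The general result is due to Brze\'zniak, Goldys, Peszat and Russo \cite[Theorems 2, 3 and 5]{BGPR}: both problems have unique weak solutions, these are given by the Dirichlet map and the mild formula, and inside $\cO$ they are $C^\infty$ functions represented through the Green kernels.

Later work has concentrated on finer state spaces. Goldys and Peszat \cite{GP} construct Markov solutions in weighted $L^p$ spaces under Gaussian bounds on the heat kernel. Hummel \cite{H} studies Poisson operators on the half-space in spaces of mixed smoothness, and Anop, Denk and Murach \cite{ADM} treat elliptic problems in generalised Sobolev spaces. On an interval, Micu, Roven\c{t}a and Tucsnak \cite{MRT} obtain solutions in Bergman spaces.

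The proof in \cite{BGPR} quotes three results: the analyticity of the heat semigroup on weighted spaces, the invariance of the Schwartz class under the resolvent, and Gaussian bounds, up to the boundary, for all derivatives of the Dirichlet heat kernel $G$. We quote none of them. The mapping properties that we need follow from an energy inequality, local $L^2$ elliptic regularity and the Sobolev extension theorem. The Gaussian bounds are replaced by the identity
\begin{equation}\label{1E3}
G(t,x,\cdot)=\chi\,\Gamma(t,x-\cdot)+r(t,x),
\end{equation}
where $\Gamma$ is the free heat kernel and $\chi$ is a cut-off function. The first term vanishes near $\partial\cO$, so the noise does not see it. The second is a $C^\infty$ function of $(t,x)$, vanishing for $t\le0$, \emph{with values in the space of test functions}. Its pairing with any boundary distribution is therefore smooth.

The individual devices are classical. The energy inequality goes back to Gaffney \cite{Ga}, and uniqueness by duality is standard in semigroup theory, see Ball \cite{Ba}. Cutting off a fundamental solution is the usual parametrix construction, see \cite{MP}; it also underlies the textbook proof of hypoellipticity and Kac's principle of not feeling the boundary, for which see \cite{LS}. Our contribution is to carry out this construction in the test space of \cite{BGPR}, where the remainder needs no estimating.

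Two comments on the scope are in order. First, \cite{BGPR} assumes that $\partial\cO$ is of class $C^\infty$. When $\partial\cO$ is not compact we read this in the usual uniform sense. Some such condition is necessary (Section \ref{S41}), and our argument applies to any other domain which has the mapping properties taken as known in \cite{BGPR} (Remark \ref{3R2}). Second, \cite[Section 7]{BGPR} applies the representation formulae to estimate the growth at the boundary for particular noises. We do not revisit those applications.

The note is arranged as follows. Section \ref{S2} fixes the setting. In Section \ref{S3} we define weak solutions and prove their uniqueness, and in Section \ref{S4} we construct them (Theorems \ref{4T1} and \ref{4T2}). Identity \eqref{1E3} is proved in Section \ref{S5} and gives the interior regularity in Section \ref{S6} (Theorem \ref{6T3}).

\section{Generalised random elements and test functions}\label{S2}
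For a closed set $K\subset\bR^d$, let $\cS(K)$ be the space of restrictions to $K$ of Schwartz functions, with the quotient topology. It is a nuclear, hence separable, Fr\'echet space. Its dual $\cS'(K)$ consists of the tempered distributions that annihilate all Schwartz functions vanishing on $K$. Dual spaces carry the $\sigma$-field generated by the evaluations $(\cdot,\psi)$. Throughout, $\gamma$ is an $\cS'(\partial\cO)$-valued random variable, and $\xi$ is an $\cS'(\partial\cO)$-valued process whose paths $t\mapsto(\xi(t),\psi)$ are all c\`adl\`ag.

We assume that $\cO$ is \emph{uniformly $C^\infty$}. That is, there is $\delta>0$ such that for each $z\in\partial\cO$, after a rigid motion, $\cO\cap B(z,\delta)$ is the part of $B(z,\delta)$ above the graph of a smooth function, whose derivatives of each positive order are bounded independently of $z$. Intervals, smooth domains with compact boundary, half-spaces and slabs have this property. A partition of unity extends the inward unit normal $\mathbf n$ to a vector field on $\bR^d$ with all derivatives bounded. Hence the normal derivative $\dn\colon\cS(\bO)\to\cS(\partial\cO)$ is continuous.

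We use two textbook facts about such domains.
\begin{itemize}
\item[(A)] \emph{Local regularity} (\cite[Section 6.3]{E}, \cite[Chapter 4]{M}). If $\psi\in W^{1,2}_0(\cO)$ and $k\ge0$, then, whenever the right hand side is finite,
$$
\|\psi\|_{W^{k+2,2}(\cO\cap B(z,1))}\le C_k\left(\|\Delta\psi\|_{W^{k,2}(\cO\cap B(z,2))}+\|\psi\|_{L^2(\cO\cap B(z,2))}\right).
$$
The constant depends only on $k$, $d$, $\delta$ and the bounds on the charts, and not on $z\in\bR^d$.
\item[(B)] \emph{Extension} (\cite[Chapter VI, Theorem 5]{S}). There is a linear extension operator $E$ which is bounded from $W^{k,2}(\cO)$ to $W^{k,2}(\bR^d)$ for every $k\ge0$.
\end{itemize}

Let $\Delta_\tau$ be the self-adjoint Dirichlet Laplacian in $L^2(\cO)$, with domain $\Dom\Delta_\tau=\{\psi\in W_0^{1,2}(\cO)\colon\Delta\psi\in L^2(\cO)\}$. Put $T(t)=\e^{t\Delta_\tau}$ and $R=(\lambda-\Delta_\tau)^{-1}$; for $\lambda=0$ the inverse exists by the Poincar\'e inequality. For integers $k,m\ge0$ write
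$$
\|f\|_{k,m}=\sum_{|\alpha|\le k}\|(1+|x|)^m\partial^\alpha f\|_{L^2(\cO)}.
$$

\begin{lemma}\label{2L1}
$(i)$ The space $\cS(\bO)$ consists of the functions for which all the norms $\|\cdot\|_{k,m}$ are finite, and these norms define its topology.

$(ii)$ $\|\psi\|_{k+2,m}\le C_{k,m}\left(\|\Delta\psi\|_{k,m}+\|\psi\|_{0,m}\right)$ for $\psi\in\Dom\Delta_\tau$.

$(iii)$ $\|T(t)f\|_{0,m}\le C_{m,\varepsilon}\,\e^{\varepsilon t}\|f\|_{0,m}$ for $f\in L^2(\cO)$, $t\ge0$ and $\varepsilon>0$.
\end{lemma}
\begin{proof}
$(i)$ Each norm is clearly continuous on $\cS(\bO)$. Conversely, let all norms of $f$ be finite. Choose $\varphi\in C_c^\infty(\bR^d)$ whose translates $\varphi_z$, $z\in\mathbb Z^d$, satisfy $\sum_z\varphi_z^2=1$. Then $F=\sum_z\varphi_zE(\varphi_zf)$ extends $f$. By (B), the term with index $z$ has $W^{k,2}$ norm at most $C(1+|z|)^{-m}\|f\|_{k,m}$. By the Sobolev embedding, every Schwartz seminorm of $F$ is bounded by a multiple of some $\|f\|_{k,m}$.

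$(ii)$ Square (A), multiply by $(1+|z|)^{2m}$ and integrate over $z\in\bR^d$.

$(iii)$ Let $\vartheta(x)=\min\{(a+|x|)^m,N\}$ with $a=1+m/\sqrt\varepsilon$, so that $|\nabla\vartheta|\le\sqrt\varepsilon\,\vartheta$. For $\psi=T(t)f$ and $t>0$ we have, with norms in $L^2(\cO)$,
$$
\frac12\frac{\d}{\d t}\|\vartheta\psi\|^2=-\int_\cO\nabla(\vartheta^2\psi)\cdot\nabla\psi\,\d x
=\|\psi\nabla\vartheta\|^2-\|\nabla(\vartheta\psi)\|^2\le\varepsilon\|\vartheta\psi\|^2.
$$
Thus $\|\vartheta T(t)f\|\le\e^{\varepsilon t}\|\vartheta f\|$, and we let $N\to\infty$.
\end{proof}

\section{Weak solutions}\label{S3}
The test functions for the two problems form the closed subspaces
$$
\cS_0=\{\psi\in\cS(\bO)\colon\psi|_{\partial\cO}=0\},\qquad
\cH=\{\psi\in\cS(\bO)\colon\Delta^j\psi|_{\partial\cO}=0\text{ for all }j\ge0\}
$$
of $\cS(\bO)$. Note that $C_c^\infty(\cO)\subset\cH$ and $\cS_0=\cS(\bO)\cap\Dom\Delta_\tau$.

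\begin{proposition}\label{3P1}
$(i)$ The map $\lambda-\Delta\colon\cS_0\to\cS(\bO)$ is a bijection with continuous inverse $R$.

$(ii)$ The operators $T(t)$ map $\cH$ into itself and are equicontinuous on bounded time intervals. For $\psi\in\cH$, the curve $T(\cdot)\psi\colon[0,\infty)\to\cH$ is differentiable, with derivative $T(t)\Delta\psi=\Delta T(t)\psi$.
\end{proposition}
\begin{proof}
$(i)$ We have $\|Rf\|_{0,m}\le C\|f\|_{0,m}$. This is clear for bounded $\cO$. For $\lambda>0$ it follows from $R=\int_0^\infty\e^{-\lambda t}T(t)\,\d t$ and Lemma \ref{2L1}$(iii)$ with $\varepsilon<\lambda$. As $\Delta Rf=\lambda Rf-f$, Lemma \ref{2L1}$(ii)$ and induction give $\|Rf\|_{2j,m}\le C\|f\|_{2j,m}$ for all $j$. Now apply Lemma \ref{2L1}$(i)$.

$(ii)$ Iterating Lemma \ref{2L1}$(ii)$ gives $\|\psi\|_{2j,m}\le C\sum_{i\le j}\|\Delta^i\psi\|_{0,m}$ for $\psi\in\Dom\Delta_\tau^j$. Therefore
\begin{equation}\label{3E1}
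\cH=\Big\{\psi\in\bigcap_j\Dom\Delta_\tau^j\colon\|\Delta^j\psi\|_{0,m}<\infty\text{ for all }j,m\Big\},
\end{equation}
and the seminorms $\|\Delta^j\psi\|_{0,m}$ define the topology of $\cH$. Since $T(t)$ commutes with $\Delta_\tau$, Lemma \ref{2L1}$(iii)$ gives the first claim. It also shows that
$$
T(t+h)\psi-T(t)\psi-hT(t)\Delta\psi=\int_0^h(h-s)T(t+s)\Delta^2\psi\,\d s
$$
is $O(h^2)$ in each of these seminorms.
\end{proof}

We extend $T(t)$ and $\Delta_\tau$ to $\cH'$ by transposition.

\begin{remark}
In \cite{BGPR}, $\cH$ is the intersection of the domains of the powers of $\lambda-\Delta_\tau$ in polynomially weighted $L^2$ spaces, and is stated to be a closed subspace of $\cS(\bO)$. For this the weights have to grow at infinity (the arXiv version prints their exponent with the opposite sign). By \eqref{3E1}, that space is the one defined above.
\end{remark}

\begin{remark}\label{3R2}
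From now on the geometry of $\cO$ enters only through Proposition \ref{3P1} and the continuity of $\dn$. These properties are used as known in \cite[Sections 3 and 4]{BGPR}. All our theorems hold, with the same proofs, on any domain that has them.
\end{remark}

The following two definitions are those of \cite{BGPR}.

\begin{definition}\label{3D1}
An $\cS'(\bO)$-valued random variable $u$ is a \emph{weak solution} of \eqref{1E1} if, for each $\psi\in\cS_0$, almost surely $(u,(\lambda-\Delta)\psi)=(\gamma,\dn\psi)$.
\end{definition}

\begin{definition}\label{3D2}
An $\cH'$-valued process $u$ with $u(0)=u_0\in\cH'$ is a \emph{weak solution} of \eqref{1E2} if, almost surely, for all $t>0$ and $\psi\in\cH$ the integral below exists and
\begin{equation}\label{3E2}
(u(t),\psi)=(u_0,\psi)+\int_0^t(u(s),\Delta\psi)\,\d s+(\xi(t)-\xi(0),\dn\psi).
\end{equation}
\end{definition}

\begin{proposition}\label{3P2}
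Each of the problems \eqref{1E1} and \eqref{1E2} has at most one weak solution.
\end{proposition}
\begin{proof}
By Proposition \ref{3P1}$(i)$, the difference of two solutions of \eqref{1E1} vanishes almost surely on a countable dense subset of $\cS(\bO)$, and so it is zero.

Let $w$ be a path of the difference of two solutions of \eqref{1E2}. By \eqref{3E2}, each $(w(\cdot),\psi)$ is continuous, and hence differentiable with derivative $(w(\cdot),\Delta\psi)$. By the Banach--Steinhaus theorem, $w([0,t])$ is equicontinuous. So the product rule applies, and $s\mapsto(w(s),T(t-s)\psi)$ has derivative zero. Thus $(w(t),\psi)=(w(0),T(t)\psi)=0$.
\end{proof}

\section{Mild formulation and existence}\label{S4}
Define the Dirichlet map $D\colon\cS'(\partial\cO)\to\cS'(\bO)$ and the map $B\colon\cS'(\partial\cO)\to\cH'$ by
$$
(D\gamma,\psi)=(\gamma,\dn R\psi),\qquad(B\gamma,\psi)=(\gamma,\dn\psi).
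$$

\begin{theorem}\label{4T1}
For every $\cS'(\partial\cO)$-valued random variable $\gamma$, the unique weak solution of \eqref{1E1} is $D\gamma$.
\end{theorem}
\begin{proof}
For $\psi\in\cS_0$ we have $R(\lambda-\Delta)\psi=\psi$, so $(D\gamma,(\lambda-\Delta)\psi)=(\gamma,\dn\psi)$.
\end{proof}

In particular $(\lambda-\Delta_\tau)D=B$ in $\cH'$. Put $b(t)=B\xi(t)$.

\begin{theorem}\label{4T2}
For every $u_0\in\cH'$ and every c\`adl\`ag $\cS'(\partial\cO)$-valued process $\xi$, the unique weak solution of \eqref{1E2} is the c\`adl\`ag process
$$
u(t)=T(t)u_0+\int_0^tT(t-s)(\lambda-\Delta_\tau)D\,\d\xi(s),
$$
where the integral is defined by parts. That is, for $\psi\in\cH$,
\begin{equation}\label{4E1}
(u(t),\psi)=(u_0-b(0),T(t)\psi)+(b(t),\psi)+\int_0^t(b(s),T(t-s)\Delta\psi)\,\d s.
\end{equation}
If $\xi$ has independent increments, then $u$ is a Markov process in $\cH'$ with the Feller property.
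\end{theorem}
\begin{proof}
Fix a path of $\xi$. C\`adl\`ag functions are locally bounded, so by the Banach--Steinhaus theorem, for each $S>0$ there is a continuous seminorm $p$ on $\cH$ with
\begin{equation}\label{4E2}
|(b(s),\psi)|\le p(\psi),\qquad s\in[0,S],\ \psi\in\cH.
\end{equation}
Hence \eqref{4E1} defines $u(t)\in\cH'$, and $w=u-b$ is weakly continuous. By Fubini's theorem and Proposition \ref{3P1}$(ii)$,
\begin{align*}
\int_0^t(w(s),\Delta\psi)\,\d s&=(w(0),T(t)\psi-\psi)+\int_0^t(b(s),T(t-s)\Delta\psi-\Delta\psi)\,\d s\\
&=(w(t)-w(0),\psi)-\int_0^t(b(s),\Delta\psi)\,\d s.
\end{align*}
This is \eqref{3E2}. The weak and strong topologies agree on equicontinuous subsets of $\cH'$, because $\cH$ is a nuclear Fr\'echet space. So $u$ is c\`adl\`ag in both.

Formula \eqref{4E1} does not change when a constant is added to $b$, and its integral is a limit of Riemann sums. Thus $u(t)$ is measurable with respect to the increments of $\xi$ on $[0,t]$. Uniqueness, applied to the problem restarted at time $s\le t$, gives
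$$
u(t)=T(t-s)u(s)+\eta_{s,t},
$$
where $\eta_{s,t}$ is measurable with respect to the increments of $\xi$ on $[s,t]$. If the increments are independent, $u$ is therefore Markov, with transition operators
$$
P_{s,t}F(z)=\mathbb E\,F(T(t-s)z+\eta_{s,t}).
$$
Let $F$ be bounded and continuous on $\cH'$, for either topology. The polars $K_n$ of a decreasing base of neighbourhoods of $0$ in $\cH$ are measurable, compact and metrizable, and they increase to $\cH'$. So $F$ is measurable, and $F(T(t-s)z+y)$ is continuous in $z$, uniformly in $y\in K_n$. Since $\mathbb P(\eta_{s,t}\notin K_n)\to0$, the function $P_{s,t}F$ is continuous.
\end{proof}

\subsection{An example}\label{S41}
Theorem \ref{4T1} fails if the boundary is $C^\infty$ with no control at infinity. Let $\lambda=1$, and let $\cO$ be the complement in $\bR^3$ of the closed balls with centres $a_j=(j,0,0)$ and radii $\varepsilon_j=\e^{-j}/10$, $j\ge1$. Pick a point $y_j$ on the $j$th sphere and let $\gamma=\sum_j\delta_{y_j}\in\cS'(\partial\cO)$. Take a smooth function $\theta$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$, and put
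$$
\psi_j(x)=\theta(\rho)\,\frac{\sinh(\rho-\varepsilon_j)}{\rho},\qquad\rho=|x-a_j|,\ x\in\bO.
$$
Then $\psi_j\in\cS_0$ and $(\gamma,\dn\psi_j)=1/\varepsilon_j=10\,\e^j$. On the other hand, $(1-\Delta)\psi_j$ is supported in the shell $1/4\le\rho\le1/2$, and each of its derivatives is bounded uniformly in $j$. So $(u,(1-\Delta)\psi_j)$ grows at most polynomially in $j$ for any $u\in\cS'(\bO)$, and there is no weak solution.

\section{Green kernels}\label{S5}
Let $\Gamma(t,x)=(4\pi t)^{-d/2}\e^{-|x|^2/(4t)}$ for $t>0$ and $\Gamma(t,x)=0$ for $t\le0$. Let $\Phi$ be the usual radial fundamental solution of $\lambda-\Delta$ on $\bR^d$. Both are smooth away from the origin, of $\bR^{1+d}$ and $\bR^d$ respectively. Fix an open set $U$ with compact closure in $\cO$, and $\chi\in C_c^\infty(\cO)$ equal to $1$ near $\overline U$.

\begin{proposition}\label{5P3}
There are $C^\infty$ maps $r\colon\bR\times U\to\cH$ and $q\colon U\to\cS_0$, with $r(t,x)=0$ for $t\le0$, such that the functions
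$$
G(t,x,\cdot)=\chi\,\Gamma(t,x-\cdot)+r(t,x),\qquad\cG(x,\cdot)=\chi\,\Phi(x-\cdot)+q(x)
$$
satisfy, for all $\psi\in C_c^\infty(U)$ and $t>0$,
\begin{equation}\label{5E1}
T(t)\psi=\int_U\psi(x)G(t,x,\cdot)\,\d x,\qquad R\psi=\int_U\psi(x)\cG(x,\cdot)\,\d x.
\end{equation}
\end{proposition}
\begin{proof}
Consider the commutator $Lf=\Delta(\chi f)-\chi\Delta f=2\nabla\chi\cdot\nabla f+f\Delta\chi$. Its coefficients are supported in a compact subset of $\cO\setminus\overline U$. Hence
$$
k(t,x)=L[\Gamma(t,x-\cdot)],\qquad\kappa(x)=L[\Phi(x-\cdot)]
$$
are smooth functions supported in that set, and they depend smoothly on $(t,x)\in\bR\times U$. So $k$ and $\kappa$ are $C^\infty$ maps into $\cH$, and $k(t,x)=0$ for $t\le0$. Define
$$
r(t,x)=\int_0^\infty T(s)k(t-s,x)\,\d s,\qquad q(x)=R\kappa(x).
$$
For $t<S$ the integral is over $[0,S]$. By Proposition \ref{3P1} we may differentiate under the integral sign and under $R$, so $r$ and $q$ are smooth. Clearly $r(t,x)=0$ for $t\le0$.

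Let $f(s)=\Gamma(s,\cdot)*\psi$ for $s>0$, and $f(0)=\psi$. Then $\chi f$ is a $C^1$ curve in $\cH$ starting at $\psi$, and $(\Delta-\partial_s)(\chi f)=Lf$. Integrating the derivative of $s\mapsto T(t-s)[\chi f(s)]$ over $[0,t]$ gives
$$
T(t)\psi=\chi f(t)+\int_0^tT(t-s)Lf(s)\,\d s.
$$
As $Lf(s)=\int_U\psi(x)k(s,x)\,\d x$, this is the first identity in \eqref{5E1}. Likewise, $g=\Phi*\psi$ satisfies $(\lambda-\Delta)(\chi g)=\psi-Lg$, so that
$$
R\psi=\chi g+RLg.
$$
As $Lg=\int_U\psi(x)\kappa(x)\,\d x$, this is the second.
\end{proof}

Since $T(t)$ and $R$ are symmetric, \eqref{5E1} says that $G$ and $\cG$ are their integral kernels, that is, the Green kernels of the heat and Poisson equations. In particular they do not depend on $U$ or $\chi$, and they are defined for all $x\in\cO$.

\section{Regularity of solutions inside the domain}\label{S6}
For $\gamma\in\cS'(\partial\cO)$, $x\in\cO$ and $t>0$ put
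$$
u_\gamma(x)=(\gamma,\dn\cG(x,\cdot)),\qquad v_\gamma(t,x)=(\gamma,\dn G(t,x,\cdot)).
$$
Since $\chi$ vanishes near $\partial\cO$, for $x\in U$ these expressions reduce to
\begin{equation}\label{6E1}
u_\gamma(x)=(\gamma,\dn q(x)),\qquad v_\gamma(t,x)=(B\gamma,r(t,x)).
\end{equation}
So they are well defined, $u_\gamma\in C^\infty(\cO)$, and $v_\gamma$, extended by zero to $t\le0$, belongs to $C^\infty(\bR\times\cO)$.

\begin{theorem}\label{6T3}
$(i)$ On $C_c^\infty(\cO)$, the solution $D\gamma$ of \eqref{1E1} coincides with the $C^\infty$ function $u_\gamma$.

$(ii)$ On $C_c^\infty(\cO)$, the solution $u(t)$, $t>0$, of \eqref{1E2} coincides with the function
\begin{equation}\label{6E2}
u(t,x)=(u_0,G(t,x,\cdot))+\int_0^t\Delta_xv_{\xi(s)}(t-s,x)\,\d s-v_{\xi(0)}(t,x).
\end{equation}
For every path of $\xi$, this function is of class $C^\infty$ on $(0,\infty)\times\cO$.
\end{theorem}
\begin{proof}
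Let $\psi\in C_c^\infty(\cO)$, and choose $U$ containing its support. Continuous linear functionals commute with integrals of continuous, compactly supported functions with values in a Fr\'echet space. So Proposition \ref{5P3} and \eqref{6E1} give
$$
(D\gamma,\psi)=\Big(\gamma,\dn\int_U\psi(x)q(x)\,\d x\Big)=\int_U\psi(x)u_\gamma(x)\,\d x,
$$
which proves $(i)$. In the same way, for $t>0$,
$$
(u_0,T(t)\psi)=\int_U\psi(x)(u_0,G(t,x,\cdot))\,\d x,\qquad
(B\gamma,T(t)\psi)=\int_U\psi(x)v_\gamma(t,x)\,\d x.
$$
Replacing $\psi$ by $\Delta\psi$ in the last identity and integrating by parts replaces $v_\gamma$ by $\Delta_xv_\gamma$. Insert these identities into \eqref{4E1} and note that $(b(t),\psi)=0$. By \eqref{4E2} and Fubini's theorem we obtain \eqref{6E2}.

The first term in \eqref{6E2} is smooth because $(t,x)\mapsto G(t,x,\cdot)$ is a $C^\infty$ map from $(0,\infty)\times U$ to $\cH$. The last term is smooth by \eqref{6E1}. Finally, since $r$ vanishes at negative times, for $t<S$ and $x\in U$ the middle term equals
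$$
\int_0^S(b(s),\Delta_xr(t-s,x))\,\d s.
$$
By \eqref{4E2} and the smoothness of $r$ on $\bR\times U$, this integral can be differentiated in $t$ and $x$ any number of times.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} E. Al\`os and S. Bonaccorsi, \emph{Stochastic partial differential equations with Dirichlet white-noise boundary conditions}, Ann. Inst. H. Poincar\'e Probab. Statist. 38 (2002), 125--154.

\bibitem{ADM} A. Anop, R. Denk and A. Murach, \emph{Elliptic problems with rough boundary data in generalized Sobolev spaces}, arXiv:2003.05360.

\bibitem{Ba} J. M. Ball, \emph{Strongly continuous semigroups, weak solutions, and the variation of constants formula}, Proc. Amer. Math. Soc. 63 (1977), 370--373.

\bibitem{BGPR} Z. Brze\'zniak, B. Goldys, S. Peszat and F. Russo, \emph{Second order PDEs with Dirichlet white noise boundary conditions}, J. Evol. Equ. 15 (2015), 1--26. Numbering refers to arXiv:1305.5324.

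\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Evolution equations with white-noise boundary conditions}, Stochastics Stochastics Rep. 42 (1993), 167--182.

\bibitem{E} L. C. Evans, \emph{Partial Differential Equations}, 2nd ed., Amer. Math. Soc., 2010.

\bibitem{Ga} M. P. Gaffney, \emph{The conservation property of the heat equation on Riemannian manifolds}, Comm. Pure Appl. Math. 12 (1959), 1--11.

\bibitem{GP} B. Goldys and S. Peszat, \emph{Linear parabolic equation with Dirichlet white noise boundary conditions}, J. Differential Equations 362 (2023), 382--437.

\bibitem{H} F. Hummel, \emph{Boundary value problems of elliptic and parabolic type with boundary data of negative regularity}, arXiv:2001.04239.

\bibitem{LS} L. Li and A. Strohmaier, \emph{Heat kernel estimates for general boundary problems}, J. Spectr. Theory 6 (2016), 903--919.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications I}, Springer, 1972.

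\bibitem{M} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge Univ. Press, 2000.

\bibitem{MRT} S. Micu, I. Roven\c{t}a and M. Tucsnak, \emph{Bergman-space regularity for the heat equation with white-noise boundary forcing}, arXiv:2604.07149.

\bibitem{MP} S. Minakshisundaram and \AA. Pleijel, \emph{Some properties of the eigenfunctions of the Laplace-operator on Riemannian manifolds}, Canad. J. Math. 1 (1949), 242--256.

\bibitem{S} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, 1970.

\end{thebibliography}

\end{document}
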